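\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fpbar}{\overline{\mathbb F_p}}
\newcommand{\bG}{\mathbb G}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title[Zariski dense orbits for towers]{Zariski dense orbits for towers of affine maps and curve fibrations in positive characteristic}
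\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish the Ghioca--Saleh conjecture on Zariski dense orbits for all rational self-maps built in finitely many steps from fibrations in curves and from affine maps on bundles of homogeneous spaces. This covers all dominant triangular self-maps of affine space and all dominant endomorphisms of $\bG_a^N$, with no condition on separability or on the field of definition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $L$ is an algebraically closed field of characteristic $p>0$, and $d:=\trdeg_{\Fp}L\ge1$. Varieties are irreducible and quasiprojective, and are over $L$ unless another field is named. Algebraic groups and their subgroups are reduced. We write $F_q$ for the map raising coordinates to the $q$-th power.

A \emph{system} $(X,\Phi)$ is a variety with a dominant rational self-map. The set of points of $X(L)$ whose orbit is well-defined and Zariski dense is denoted by $D(X)$. An \emph{extension} $\pi:(X,\Phi)\dra(B,\Psi)$ is a dominant rational map with $\pi\circ\Phi=\Psi\circ\pi$. We call it \emph{finite} if $\dim X=\dim B$.

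\subsection{The conjecture in characteristic zero}
Following a question of Zhang, Amerik--Campana \cite{AC} and Medvedev--Scanlon \cite{MS} predicted that, over an algebraically closed field of characteristic $0$, a system with no non-constant invariant function has a dense orbit. Known cases include coordinatewise maps of $(\bP^1)^N$ \cite{MS,Xie-surf} and skew-linear maps over a base which satisfies a strong form of the conjecture \cite{GX}.

\subsection{The conjecture in positive characteristic}
In characteristic $p$, the Frobenius map of a variety of dimension greater than $d$ has neither a dense orbit nor a non-constant invariant function. Ghioca and Saleh conjectured that this is the only new obstruction.

\begin{conjecture}[{\cite[Conjecture 1.2]{GS}}]\label{conj}
Every system $(X,\Phi)$ satisfies at least one of the following.
\begin{itemize}
\item[(A)] $D(X)$ is nonempty.
\item[(B)] $f\circ\Phi=f$ for some non-constant $f\in L(X)$.
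\item[(C)] There are a variety $Y$ over a finite field $\Fq$ with $\dim Y>d$, a dominant rational map $\tau:X\dra Y$ and $m\ge1$ such that $\tau\circ\Phi^m=F_q\circ\tau$.
\end{itemize}
\end{conjecture}

They proved it for regular self-maps of tori \cite{GS-tori} and of split semiabelian varieties over $\Fpbar$ \cite{GS-split}. The result closest to ours is \cite[Theorem 1.3]{GS}, which treats group endomorphisms of $\bG_a^N$ defined over $\Fpbar$. Other coefficients are left open there. Xie \cite{Xie-p} obtained further cases, among them automorphisms of projective surfaces and systems defined over a subfield over which $L$ has transcendence degree at least $\dim X$.

\subsection{Our results}
We remove the condition on the coefficients and replace $\bG_a^N$ by any homogeneous space. We also allow such maps to be stacked on top of one another and of arbitrary maps of curves, so that the total space need not carry any group action.

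\begin{definition}\label{def:affine}
Let $G$ be a connected algebraic group over $L$, let $\varphi$ be a surjective endomorphism of $G$, and let $P$ be a closed subgroup with $\varphi(P)\subseteq P$. Let $Y$ be a principal right $G$-bundle over a dense open subset of $B$, with a rational self-map $\tilde\Phi$ over $\Psi$ such that $\tilde\Phi(yh)=\tilde\Phi(y)\varphi(h)$ for $h\in G$. An extension birational to the induced extension $Y/P\to B$ is called \emph{affine}.

A \emph{tower} is a composition of finitely many extensions, each of which is affine or has relative dimension at most $1$.
\end{definition}

For the trivial bundle, the self-map is $(b,xP)\mapsto(\Psi(b),a(b)\varphi(x)P)$, where $a:B\dra G$ is an arbitrary rational map.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds for every system which is a tower over a point.
\end{theorem}

In particular, the conjecture holds for the maps $xP\mapsto a\varphi(x)P$ of homogeneous spaces, for products of self-maps of curves, and for surface maps preserving a fibration over a curve. On affine space we obtain the following two statements.

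\begin{cor}\label{cor:triangular}
Split the coordinates of $\bA^N$ into blocks $x_1,\dots,x_k$. Conjecture~\ref{conj} holds for every dominant rational map $(\Phi_1,\dots,\Phi_k)$ in which each $\Phi_i$ has one of these forms:
\begin{itemize}
\item[(i)] any rational function of $x_1,\dots,x_i$, when $x_i$ is a single variable;
\item[(ii)] $\varphi_i(x_i)+a_i(x_1,\dots,x_{i-1})$, with $\varphi_i$ an additive polynomial map over $L$;
\item[(iii)] $A_i(x_1,\dots,x_{i-1})F_{p^r}(x_i)+a_i(x_1,\dots,x_{i-1})$, with $r\ge0$ and $A_i$ an invertible matrix.
\end{itemize}
The entries of $a_i$ and $A_i$ are arbitrary rational functions.
\end{cor}

\begin{cor}\label{cor:additive}
Conjecture~\ref{conj} holds for every dominant group endomorphism of $\bG_a^N$ over $L$. In {\rm(C)} one may take $Y=\bG_a^{N_0}$ and $\tau$ a group homomorphism.
\end{cor}

The case of Corollary~\ref{cor:additive} with coefficients in $\Fpbar$ is the main theorem of \cite{GS}. All these results come from a relative theorem, in which the base is an arbitrary system. It uses the notion of adelic density from Definition~\ref{def:adelic}.

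\begin{theorem}\label{thm:relative}
Let $d<\infty$ and let $(X,\Phi)\dra(B,\Psi)$ be a tower. Assume that $(X,\Phi)$ satisfies neither {\rm(B)} nor {\rm(C)}. If $D(B)$ is adelically dense, then so is $D(X)$.
\end{theorem}

\subsection{Discussion of our proof}
The argument of \cite{GS} places the orbit in a finitely generated module over the Frobenius ring, which is not possible here. We instead cut a tower into elementary pieces and lift a dense orbit through each one. Fibres on which the map is a twist of Frobenius are handled by the Picard--Vessiot construction (compare \cite{vdPS,GX}). In the other fibres we choose a point whose Galois group involves a large symmetric group. That group almost survives when we adjoin torsion points, or a backward orbit of the base point, and this prevents the point from lying on a preperiodic multisection.

The cutting depends on a description of the invariant subvarieties of algebraic groups. For semiabelian varieties this is due to Pink and Roessler \cite{PR}, whose use of formal groups we follow. Proposition~\ref{prop:jets} is a form of the canonical base property for difference fields \cite{PZ,Cha}, and we prove it directly. The proof of Proposition~\ref{prop:normal} is modelled on Zink's slope filtration \cite{Zink}, and Lemma~\ref{lem:product} is in the spirit of Chai's rigidity argument \cite{Chai}. Adelic density is adapted from Xie \cite{Xie-surf}, and the use of periodic residue classes from Amerik \cite{Am}.

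\subsection{Discussion of possible extensions}
We do not settle Conjecture~\ref{conj} in general. We have no control of the invariant subvarieties in fibres of dimension at least $2$ without a group structure. Also, the endomorphism $\varphi$ in Definition~\ref{def:affine} is constant. Additive maps whose coefficients vary with the base are thus covered only when they break into blocks as in Corollary~\ref{cor:triangular}.

\subsection{Plan for our paper}
Section~\ref{sec:background} introduces adelic density and eigenfunctions, and Section~\ref{sec:groups} deals with algebraic groups. Section~\ref{sec:reductions} reduces Theorem~\ref{thm:relative} to three types of extension, which are treated in Section~\ref{sec:proof}.

\section{Technical background}\label{sec:background}

We assume $d<\infty$ until Section~\ref{subsec:end}.

\subsection{Some results about valued fields}\label{subsec:valued}
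A \emph{ground field} is a finitely generated subfield $K\subset L$ with algebraic closure $L$. A \emph{valuation} is a nontrivial real valuation $v$ of $L$, with valuation ring $\OO_v$. It defines a topology on the $L$-points of every variety.

We use the following standard facts. Flat morphisms are $v$-open, and nonempty $v$-open sets are Zariski dense \cite{MB}. By continuity of roots, finite morphisms are $v$-closed, and the separable closure of a ground field is $v$-dense in $L$. The reduction map on the $\OO_v$-points of a flat, finitely presented $\OO_v$-scheme is surjective.

\begin{fact}[Hilbert irreducibility with approximation]\label{fact:hilbert}
Let $K_0\subseteq K$ be ground fields, and let $\Theta\to\bA^n$ be a dominant, generically finite morphism of varieties defined over $K$. Given finitely many valuations, every point of $K_0^n$ can be approximated at all of them by points of $K_0^n$ whose fibre is a single $\Aut(L/K)$-orbit. These points can be taken in any given dense Zariski open set.
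\end{fact}

See \cite[Corollary 12.2.3 and Theorem 13.4.2]{FJ} and \cite[Lemma 3.4]{Gey}, applied to the separable part of the covering.

\begin{fact}[Hrushovski]\label{fact:H}
Let $\Phi$ be a dominant rational self-map of a variety over $\Fpbar$. Every dense open set contains the whole orbit of some periodic point.
\end{fact}

Indeed, if the data are defined over $\Fq$, then $\Phi(z)=F_{q^n}(z)$ has a solution in the open set for large $n$, by \cite[Theorem 0.1]{Var}.

Let $(X,\Phi)$ be a system, and let $U$ be a dense open set on which $\Phi$ is regular. We denote by $U_\Phi$ the set of $L$-points whose whole orbit lies in $U$. Spread out $X,U,\Phi$ over a regular finitely generated ring $R$ whose fraction field is a ground field. We do this so that the models are flat with irreducible geometric fibres, and $\Phi$ is dominant on each fibre.

The completion of $R$ at a maximal ideal is $k[[t_1,\dots,t_d]]$ with $k$ finite. Give the $t_i$ positive, $\mathbb Q$-linearly independent values, and extend the resulting valuation from $R$ to a valuation $v$ of $L$. Its residue field on every ground field is finite. By Fact~\ref{fact:H}, the reduction of $U$ contains the orbit of a periodic point $z$. The points reducing to $z$ form a nonempty $v$-open subset of $U_\Phi$, which we call a \emph{periodic residue class}.

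\subsection{Adelic density}

\begin{definition}\label{def:adelic}
A \emph{local set} of a variety $X$ is a set $\Aut(L/K)\cdot\cU$, where $K$ is a ground field over which $X$ is defined and $\cU\subseteq X(L)$ is nonempty and open for some valuation.

A set $D\subseteq X(L)$ is \emph{adelically dense} if, for every dominant, generically finite morphism of varieties $\rho:X'\to X$, the set $\rho^{-1}(D)$ meets every finite intersection of local sets of $X'$.
\end{definition}

Enlarging $K$ shrinks a local set. The preimage of a local set under a dominant rational map contains a local set, and so does each set $U_\Phi$.

A point of $\bA^N(L)$ is \emph{symmetric of degree $n$ over $K$} if it has $n$ conjugates over $K$ and $\Aut(L/K)$ induces all their permutations.

\begin{lemma}\label{lem:adelic}
\begin{itemize}
\item[(a)] Adelic density is preserved by intersection with a local set, and by images and preimages under dominant, generically finite rational maps.
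\item[(b)] Let $\pi:X\to B$ be a surjective morphism with irreducible fibres. If $D\cap X_\beta$ is adelically dense in $X_\beta$ for an adelically dense set of $\beta$, then $D$ is adelically dense.
\item[(c)] Let $K_0$ be a ground field and $N,n_0\ge1$. The points of $\bA^N(L)$ which are symmetric of degree at least $n_0$ over $K_0$ are adelically dense. In particular, $X(L)$ is adelically dense in every variety $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the definition, since any two coverings are dominated by a third. For (b) and (c), fix $\rho:X'\to X$ and local sets $\Aut(L/K)\cdot\cU_i$ of $X'$, with valuations $v_i$. We are free to enlarge $K$ and to shrink $X'$, so we take $\rho$ flat and quasi-finite.

(b) Let $B'$ be a model of the algebraic closure of $L(B)$ in $L(X')$. After shrinking, $\pi':X'\to B'$ is flat, and its fibres are irreducible and generically finite over fibres of $\pi$ of the same dimension. The sets $\pi'(\cU_i)$ are open. So some $\beta'$ lies in every $\Aut(L/K)\cdot\pi'(\cU_i)$ and above a point $\beta$ as in the hypothesis. For each $i$, a conjugate of $\cU_i$ meets $X'_{\beta'}$ in a nonempty set which is open for a conjugate of $v_i$. Thus each of our local sets contains a local set of $X'_{\beta'}$. Now apply the hypothesis to $X'_{\beta'}\to X_\beta$.

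(c) Choose $\xi_i\in\rho(\cU_i)$ separable over $K_0$, and pairwise non-conjugate $\eta_i\in L$ with $\xi_i\in K_0(\eta_i)^N$. Choose a monic $P_0\in K_0[T]$ of degree $n>n_0$ vanishing at all $\eta_i$, and $Q_0\in K_0[T]^N$ of degree less than $n$ with $Q_0(\eta_i)=\xi_i$. The variety
\[
\Theta=\{(y_1,\dots,y_n,Q,x'):\ \deg Q<n,\ x'\in X',\ Q(y_1)=\rho(x')\}
\]
is an affine bundle over $\bA^n\times X'$. The map sending such a point to $(\prod_j(T-y_j),Q)$ is dominant and generically finite onto an affine space.

By Fact~\ref{fact:hilbert}, there is $(P,Q)$ over $K_0$, close to $(P_0,Q_0)$ at every $v_i$, whose fibre is one $\Aut(L/K)$-orbit. We may require that $Q$ sends the roots of $P$ to $n$ distinct points of $\rho(X')$. Take $(y,Q,x')$ in this fibre. Then $\rho(x')$ is symmetric of degree $n$ over $K_0$. For each $i$, some root of $P$ is close to $\eta_i$ and is therefore sent by $Q$ into $\rho(\cU_i)$. Hence a $K$-conjugate of $x'$ lies in $\cU_i$.
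\end{proof}

Call a normal extension $K'/K$ \emph{small} if there is $n_0\ge5$ such that no alternating group $\mathfrak A_n$ with $n\ge n_0$ is a subquotient of the group of a finite normal subextension. If $\xi$ is symmetric of degree $n\ge n_0$ over $K$, then $\Aut(L/K')$ acts on its conjugates through a nontrivial normal subgroup of $\mathfrak S_n$. This subgroup contains $\mathfrak A_n$. To check smallness, we use that a simple subquotient of a group extension is a subquotient of the kernel or of the quotient.

\subsection{Eigenfunctions}\label{subsec:eigen}
For a system $(X,\Phi)$, we extend $\Phi^*$ to an automorphism $\sigma$ of $\overline{L(X)}$. An element $f\in\overline{L(X)}$ is an \emph{eigenfunction of slope $s$} if
\[
\sigma^m(f)=\lambda f^{p^r}\qquad\text{for some }\lambda\in L^*,\ m\ge1,\ r\ge0\text{ with }s=r/m.
\]
When $s>0$, rescaling $f$ makes $\lambda=1$. Let $\cE_s(X)$ be the algebraic closure of the field generated over $L$ by the eigenfunctions of slope $s$. Let $\cE(X)$ be the algebraic closure of the compositum of all $\cE_s(X)$. The system is \emph{diagonal} if $\cE(X)=\overline{L(X)}$.

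\begin{lemma}\label{lem:echelon}
Let $\theta$ be an endomorphism of a field $M$. Let $V\subseteq M^n$ be a subspace stable under $(a_i)\mapsto(\lambda_i\theta(a_i))$, where all $\lambda_i\ne0$. Then each entry $a$ of the reduced echelon basis of $V$ satisfies $\theta(a)=(\lambda_i/\lambda_j)a$ for some $i,j$.
\end{lemma}

\begin{proof}
The image of the basis vector with pivot $i$ lies in $V$. It has entry $\lambda_i$ at $i$ and entry $0$ at the other pivots. So it is $\lambda_i$ times that vector.
\end{proof}

In particular, a projective algebraic set fixed by $\theta$ is defined over the fixed field of $\theta$. We also apply the lemma to $\theta(f)=\sigma^m(f)^{1/p^r}$ and to the polynomial relations, of bounded degree, satisfied by a tuple $c$ of eigenfunctions of slope $s$ over a perfect $\sigma$-stable field. This gives the following.

\begin{itemize}
\item[(E1)] $\cE_s(X)$ has a transcendence basis over $L$ consisting of eigenfunctions in $L(X)$.
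\item[(E2)] For an extension $X\dra B$, we have $\trdeg(c/L(B))=\trdeg(c/\cE_s(B))$.
\item[(E3)] If $\sigma(c)=c^q$ with $q>1$, then the relations of $c$ over $L$ are defined over $\Fq$.
\end{itemize}

By (E1), condition (C) says that $\trdeg_L\cE_s(X)>d$ for some $s>0$. Condition (B) says that $\overline{L(X)}\setminus L$ contains a $\sigma$-periodic element, as one sees by taking minimal polynomials and then symmetric functions of a cycle. So (B), (C) and diagonality are unaffected by iteration and by finite extensions.

\section{Invariant subvarieties of algebraic groups}\label{sec:groups}

\subsection{A normal form for formal isogenies}
Let $u_0,\dots,u_k$ be blocks of variables, possibly empty. An endomorphism $\phi$ of $L[[u_0,\dots,u_k]]$ is in \emph{normal form} if it restricts to an automorphism of $L[[u_0]]$ and, for $j\ge1$, raises each variable of $u_j$ to the power $q_j$. Here $1=q_0<q_1<\dots<q_k$ are powers of $p$.

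\begin{proposition}\label{prop:normal}
Let $R=L[[x_1,\dots,x_N]]$ be the ring of a formal group, not necessarily commutative. Let $\phi:R\to R$ come from a group endomorphism, and assume $R^{p^e}\subseteq\phi(R)$ for some $e$. Then some iterate of $\phi$ is in normal form on a power series subring of $R$ which contains $R^{p^{e'}}$ for some $e'$.
\end{proposition}

The hypothesis holds for the completion of a surjective endomorphism of a connected algebraic group, because a power of Frobenius kills the infinitesimal part of its kernel.

\begin{proof}
We argue by induction on $N$, the case $N=0$ being trivial. We use that a formal group over $L$ whose ring is local, Noetherian and reduced is smooth \cite[Exp.~VII$_{\rm B}$, 5.2]{SGA}.

Let $\nu(n)$ be the largest integer with $\phi^n(R)\subseteq R^{p^{\nu(n)}}$. It is superadditive and at most $ne$, so $\nu(n)/n$ has a limit $s$. Choose $m\ge1$ and $r\ge0$ with $0\le r-ms<1/N$. On the perfection of $R$, put $T(f)=\phi^m(f)^{1/p^r}$. The ring $R_n$ generated by $R,T(R),\dots,T^n(R)$ lies in $R^{1/p^{\kappa_n}}$, where
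\[
\kappa_n=\max_{0\le j\le n}\bigl(jr-\nu(jm)\bigr)\le(r-ms)n+o(n).
\]
It is a reduced formal Hopf subalgebra, finite over $R$. So it is a power series ring, and in particular normal. If $R_n\ne R_{n+1}$ for all $n$, the fraction fields grow at each step. This gives $p^n\le p^{N\kappa_n}$, which is false for large $n$. Hence some $R'=R_n\subseteq R^{1/p^\kappa}$ is $T$-stable. Let $\fm$ be its maximal ideal.

Suppose that some $T^j$ vanishes on $\fm/\fm^2$. Then it kills the invariant differentials, which generate all differentials, so $T^j(R')\subseteq R'^{\,p}$. Iterating gives $\nu(ijm)\ge ijr+i-\kappa$ for all $i$, contrary to $ms\le r$. Thus $T$ is not nilpotent on $\fm/\fm^2$.

The Fitting decompositions of the semilinear map $T$ on the rings $R'/\fm^h$ give $R'=A\oplus J$. Here $T$ is bijective on the subalgebra $A\ne L$ and topologically nilpotent on the ideal $J$. These decompositions are functorial and compatible with tensor products. So the projection onto $A$ defines an idempotent endomorphism of the formal group of $R'$, commuting with $\phi^m$. Multiplication then identifies this group, as a formal scheme with an action of $\phi^m$, with the product of the kernel and the image of the idempotent. Both are reduced, hence smooth. The kernel has dimension less than $N$, so the induction hypothesis applies to it.

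The image has ring $A$. If $r=0$, then $\phi^m$ is an automorphism of $A$. If $r>0$, Lang's theorem shows that the $T$-fixed vectors form an $\mathbb F_{p^r}$-structure on each $\fm_A/\fm_A^h$. In the limit we get coordinates $u$ on $A$ with $T(u)=u$, that is, $\phi^m(u)=u^{p^r}$. Finally, pass to a common iterate, merge blocks with equal exponents, and raise all coordinates to the power $p^\kappa$ so that they lie in $R$.
\end{proof}

\subsection{Independence of distinct slopes}
Let $E\supseteq L$ be an algebraically closed field with an $L$-automorphism $\sigma$. For $\phi$ in normal form, let $\Sigma$ act on $E[[u]]=E[[u_0,\dots,u_k]]$ by $\sigma$ on coefficients and by $\phi$ on variables. On $E[[u_j]]$ we have $\Sigma(f)=T_j(f)^{q_j}$ for a ring automorphism $T_j$. For $j\ge1$, it fixes the variables and sends $a\in E$ to $\sigma(a)^{1/q_j}$.

\begin{lemma}\label{lem:product}
Let $\rho:E[[u]]\to E[[t_1,\dots,t_e]]$ be a local $E$-homomorphism whose kernel $I$ satisfies $\Sigma(I)\subseteq I$. Then $I$ is generated by the ideals $I_j=I\cap E[[u_j]]$, and $T_j(I_j)=I_j$.
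\end{lemma}

\begin{proof}
Since $I_j$ is prime, $T_j(I_j)\subseteq I_j$, and equality follows from Noetherianity. Put $B_j=E[[u_j]]/I_j$, viewed inside $E[[t]]$. Put $C_j=B_0\hat\otimes\cdots\hat\otimes B_j$ and $C_{-1}=E$. We prove the following by induction on $j$.

\emph{For each finite-dimensional subspace $V\subseteq C_j$, there is $M$ such that $\ord\rho(\Sigma^nf)<Mq_j^n$ for all large $n$, uniformly in nonzero $f\in V$.}

Let $\fn$ be the maximal ideal of $B_j$. Choose $h$ such that $V$ injects into $C_{j-1}\otimes B_j/\fn^h$. By Chevalley's lemma, there is $M$ such that $J=\{b\in B_j:\ord b\ge M\}$ satisfies $\fn^M\subseteq J\subseteq\fn^h$. The same inclusions hold for every $T_j^{-n}(J)$. Choose a finite-dimensional $V'\subseteq C_{j-1}$ with $V\subseteq V'\otimes B_j+\fn^MC_j$. For a nonzero series $b$, let $w(b)$ be its least exponent in the graded lexicographic order. Choose $b_1,\dots,b_l\in B_j$ which give a basis of $B_j/J$ and have distinct $w(b_i)$.

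A nonzero $f\in V$ is congruent modulo $T_j^{-n}(J)C_j$ to $\sum_ia_i\otimes T_j^{-n}(b_i)$, with $a_i\in V'$ not all zero. Therefore
\[
\rho(\Sigma^nf)=\sum_i\rho(\Sigma^na_i)\,b_i^{q_j^n}+(\text{terms of order at least }Mq_j^n).
\]
For large $n$, each nonzero $a_i$ satisfies $\ord\rho(\Sigma^na_i)<q_j^n$. This is trivial for $j=0$, and follows from the induction hypothesis for $j\ge1$. So the exponents $w(\rho(\Sigma^na_i))+q_j^nw(b_i)$ are distinct and have degree less than $Mq_j^n$. This proves the claim.

The kernel of $\rho$ on $C_k$ is $\Sigma$-stable, so the claim forces it to be zero.
\end{proof}

\begin{cor}\label{cor:additivity}
Let $X\dra B$ be an extension.
\begin{itemize}
\item[(a)] Let $c=(c_s)_s$ be a finite tuple in $L(X)$, where $c_s$ consists of eigenfunctions of slope $s$. Then $\trdeg(c/L(B))=\sum_s\trdeg(c_s/L(B))$.
\item[(b)] If $L(B)\subseteq\cE(X)$, then $B$ is diagonal.
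\end{itemize}
\end{cor}

\begin{proof}
(a) After iterating and rescaling, $\sigma(c)=\Delta(c)$ for an additive map $\Delta$ in normal form. Let $V$ be the locus of $c$ over $\overline{L(B)}$. Over $E=\overline{L(X)}$, the translate $Y=V-c$ is smooth at $0$ and satisfies $\Delta(Y)=Y^\sigma$. Apply Lemma~\ref{lem:product} to $E[[u]]\to\widehat\OO_{Y,0}$. It shows that the tensor product of the coordinate rings of the projections of $Y$ injects into $\widehat\OO_{Y,0}$. So $Y$, and hence $V$, is the product of the closures of its projections.

(b) Let $c$ consist of transcendence bases of all the $\cE_s(X)$; by (a) it is finite. By (a) and (E2), $\trdeg(c/L(B))=\trdeg(c/\cE(B))$. Both $L(B)$ and $\cE(B)$ lie in $\overline{L(c)}$, so they have the same transcendence degree over $L$.
\end{proof}

From now on, $G$ is a connected algebraic group with a surjective endomorphism $\varphi$.

\begin{proposition}\label{prop:jets}
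Let $B$ be a system and $E=\overline{L(B)}$. Let $Y\subseteq G_E$ be a closed subvariety which contains the identity as a smooth point and satisfies $\varphi(Y)=Y^\sigma$. Then $Y$ is defined over $\cE(B)$.
\end{proposition}

\begin{proof}
Pass to an iterate and take $L[[u]]\subseteq\widehat\OO_{G,1}$ as in Proposition~\ref{prop:normal}. Lemma~\ref{lem:product} applies to the kernel $I$ of $E[[u]]\to\widehat\OO_{Y,1}$. For each $h$, the image of $I_j$ in $E[[u_j]]/(u_j)^h$ is $T_j$-stable. By Lemma~\ref{lem:echelon}, it is defined over $\cE(B)$. For $j=0$ we use here that some power of $\phi$ is diagonalizable on $L[[u_0]]/(u_0)^h$.

Thus $\Aut(E/\cE(B))$ preserves $I$. Since $E[[u]]$ contains a fixed power of every element of $\widehat\OO_{G_E,1}$, the ideal $I$ determines the formal germ of $Y$, and hence $Y$. So $Y$ is fixed by $\Aut(E/\cE(B))$, whose fixed field is $\cE(B)$.
\end{proof}

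\subsection{Pure quotients}
We call $(G,\varphi)$ \emph{pure of slope $s\ge1$} if $G$ is defined over $\mathbb F_{p^s}$ and $\varphi=F_{p^s}$. We call it \emph{pure of slope $0$} if $\varphi$ belongs to an algebraic group acting on $G$ by group automorphisms.

\begin{proposition}\label{prop:pure}
After $\varphi$ is replaced by an iterate, there is an equivariant surjective homomorphism $\chi:G\to\prod_sQ_s$ with the following properties.
\begin{itemize}
\item[(a)] $Q_s$ is pure of slope $s$, and $\dim Q_s=\trdeg_L\cE_s(G)$.
\item[(b)] The identity component of $\ker\chi$ is central in $G$.
\item[(c)] Each connected $\varphi$-stable subgroup of $\prod_sQ_s$ is the product of its projections.
\end{itemize}
\end{proposition}

\begin{proof}
We pass to iterates freely. Fix $s$, put $\mathcal A=L(G)\cap\cE_s(G)$, and let $c$ be a transcendence basis of $\mathcal A$ made of eigenfunctions.

\emph{Step 1: $\mathcal A$ is the function field of a quotient group.} Let $f$ be a member of $c$, so that $f\circ\varphi=\Delta\circ f$ with $\Delta(z)=\lambda z^q$. Let $x,y$ be independent generic points of $G$. Apply Proposition~\ref{prop:jets} in $(G\times\bG_a,\varphi\times\Delta)$ to the closure of the graph of $h\mapsto f(xh)-f(x)$. It shows that $f(xy)$ is algebraic over $L(y)$ and the eigenfunctions of $x$. As $f(xy)$ is an eigenfunction of slope $s$ on $G\times G$, Corollary~\ref{cor:additivity}(a) shows that it is algebraic over $L(y,c(x))$.

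Specializing $y$, we find that $\mathcal A$ is stable under right translation by a dense open subset of $G(L)$, hence by all of $G(L)$. The same holds on the left. Let $N_s$ be the kernel of the right action on $\mathcal A$. It is closed, normal and $\varphi$-stable. Suppose that all functions in $\mathcal A$ agree at two generic points $x,x'$. Then they agree at $hx,hx'$ for all $h\in G(L)$, hence identically in $h$, and so $x^{-1}x'\in N_s$. Thus the function field of $Q=G/N_s$ is algebraic over $\mathcal A$, and therefore equal to $\mathcal A$.

\emph{Step 2: the case $s=0$.} Here $\sigma$ is an automorphism of $L(c)$, and so, by comparing degrees, of $L(Q)$. It acts on the normalization of $\bP^{\dim Q}$ in $L(Q)$ and preserves the pullback of $\OO(1)$. So its powers are dense in an algebraic group $\mathcal T$, which we may take connected. By density, the rational action of $\mathcal T$ on $Q$ satisfies $t(x)=t(xy)t(y)^{-1}$. Fixing a general $y$ shows that this action is everywhere regular. We put $Q_0=Q$.

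\emph{Step 3: the case $s>0$.} Let $M$ be the field generated over $L$ by the eigenfunctions of slope $s$ in $L(Q)$. Write $M=L(c')$ with $\sigma(c')=c'^{\,q}$. By (E3), $c'$ is a generically finite map from $Q$ to a variety $V$ over $\Fq$, with $c'\circ\varphi=F_q\circ c'$. As $\varphi$ is flat, it maps the domain of $c'$ into itself. The finite fibre over a general point of $V(\Fpbar)$ therefore contains a periodic point. So periodic points are dense in $Q$.

Inversion and translations by periodic points commute with iterates of $\varphi$, and hence preserve $M$. Let $b_1=1,b_2,\dots$ be a basis of $L(Q)$ over $M$. For $f\in M$, expand $f(xy)$ in the basis $b_i(x)b_j(y)$ over $L(V\times V)$. Specializing $x$ to periodic points shows that the coefficients with $j>1$ vanish, and likewise for $i>1$. So the group law descends to a birational group law on $V$. It commutes with $F_q$, so it is defined over $\Fq$. By Weil's theorem \cite{Weil}, $V$ is birational over $\Fq$ to an algebraic group $Q_s$. The rational homomorphism $Q\dra Q_s$ is regular.

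\emph{Step 4: conclusion.} The product map $\chi$ is surjective by Corollary~\ref{cor:additivity}(a), and (a) holds. For (b), apply Proposition~\ref{prop:jets} to the graph in $G\times G$ of conjugation by a generic point. It gives $L(G/Z(G))\subseteq\cE(G)$. These functions are thus algebraic over $\chi^*L(\prod Q_s)$, and so invariant under the identity component of $\ker\chi$. This proves (b).

For (c), let $P$ be such a subgroup, with projections $P_s$. For $s>0$, the group $P_s$ is defined over $\mathbb F_{p^s}$, so $L(P_s)$ is generated by eigenfunctions of slope $s$. Since $\sigma$ is an automorphism of $L(P_0)$, an eigenfunction of positive slope in $L(P_0)$ is a $p^n$-th power for every $n$, hence constant. Corollary~\ref{cor:additivity}(a) and (E2), applied to $P\to P_0$, give $\dim P=\sum_s\dim P_s$.
\end{proof}

\subsection{Simple commutative groups}
Let $W\neq0$ be a connected commutative group with a surjective endomorphism $\varphi$. It is \emph{simple} if $0$ and $W$ are its only connected subgroups stable under an iterate of $\varphi$. It is \emph{modular} if it is simple and not diagonal.

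If $W$ is simple, a periodic connected subgroup $H\subseteq W^n$ has a complement up to isogeny which is a product of coordinate factors. To see this, take a maximal such product meeting $H$ in a finite set. So $H$ projects isogenously onto the remaining factors, and $W^n/H$ is isogenous to the complement. In particular, $\dim W$ divides $\dim H$.

\begin{proposition}\label{prop:cosets}
If $W$ is modular, then every closed subvariety $Z\subseteq W^n$ with $\varphi^m(Z)=Z$ for some $m\geq1$ is a coset of a connected subgroup.
\end{proposition}

\begin{proof}
Let $H$ be the subgroup generated by $Z-Z$, and let $S\subseteq H$ be the stabilizer of $Z$. For large $k$, the map $B=Z^{2k}\to H$, $(x_i)\mapsto\sum(-1)^ix_i$, is dominant and equivariant. Let $(x_i)$ be the generic point of $B$. By Proposition~\ref{prop:jets}, each $Z-x_i$ is defined over $\cE(B)$, and hence so is the class of $x_i$ modulo $S$. Thus $L(H/S)\subseteq\cE(B)$, and $H/S$ is diagonal by Corollary~\ref{cor:additivity}(b).

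By the remark above, $H/S$ is linked by equivariant isogenies to some $W^j$. If $j\ge1$, then $W$ would be diagonal, again by Corollary~\ref{cor:additivity}(b). So $H=S$.
\end{proof}

Let $\Gamma\subseteq W(L)$ be the union of the finite $\varphi$-stable subgroups. It does not change when $\varphi$ is replaced by an iterate.

\begin{proposition}\label{prop:torsion}
Let $(W,\varphi)$ be modular and defined over a ground field $K$. Then $\Gamma$ is Zariski dense in $W$, and $K(\Gamma)/K$ is small.
\end{proposition}

\begin{proof}
By simplicity, $pW=W$ or $pW=0$. In the first case, $W$ is semiabelian and $\Gamma$ is its torsion subgroup, which is dense. We then put $\Lambda=\mathbb Z$ and $r=2\dim W$.

In the second case, $W\cong\bG_a^N$, and we let $\Lambda=\Fp[t]$ act with $t=\varphi$. As in Anderson's theory \cite{And}, consider the $L[t]$-module $M$ of additive polynomials on $W$, with $tf=f\circ\varphi$. If $M$ had torsion, it would contain a nonzero eigenfunction. Its kernel would be finite by simplicity, and $W$ would be diagonal. So $M$ is torsion-free, and every nonzero $\ell\in\Lambda$ acts as an isogeny. Hence $\Gamma$ is the $\Lambda$-torsion of $W$.

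Let $p^\delta$ be the degree of the polynomial map $\varphi$, and put $r=N\delta$. B\'ezout's theorem gives $\#W[\ell]\le p^{r\deg\ell}$. The additive polynomials of degree at most $p^h$ span a space of dimension $N(h+1)$, so $M$ has rank at most $r$. The semilinear injection $\tau(f)=f^p$ therefore extends to a bijection of $M\otimes_{L[t]} L(t)$.

Fix a basis of this space inside $M$. For a prime $\ell\in\Lambda$, let $M_\ell$ be its span over the ring of fractions with denominator prime to $\ell$. For almost all $\ell$, the lattice $M_\ell$ contains the coordinate functions and satisfies $\tau M_\ell=M_\ell$, so it contains $M$. If $W[\ell]=0$ for such an $\ell$, then a power of Frobenius factors through $\ell(\varphi)$. This gives $\tau^eM\subseteq\ell M$ for some $e$, and so $M_\ell\subseteq\ell M_\ell$, which is absurd. Hence $\Gamma$ is infinite, and it is dense by simplicity.

In both cases, $\dim_{\Lambda/\ell}W[\ell]\le r$ for every prime $\ell$. So $\Aut_\Lambda W[\ell^j]$ is an extension of a subgroup of $\mathrm{GL}_r(\Lambda/\ell)$ by a solvable group. It remains to show that $\mathfrak A_n$ is not a subquotient of $\mathrm{GL}_r(k)$ for any finite field $k$, once $n$ is large in terms of $r$. Choose $l\in\{2,3\}$ invertible in $k$. An $l$-subgroup of $\mathrm{GL}_r(k)$ is monomial over $\bar k$, so it is generated by at most $r+r!$ elements. On the other hand, $\mathfrak A_n$ contains $(\mathbb Z/l)^{\lfloor n/4\rfloor}$.
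\end{proof}

\section{Reductions for the main theorem}\label{sec:reductions}

\begin{lemma}\label{lem:finite}
The adelic density of $D(X)$ is unaffected by replacing $\Phi$ with an iterate. For a finite extension $(X',\Phi')\dra(X,\Phi)$, the set $D(X')$ is adelically dense if and only if $D(X)$ is.
\end{lemma}

\begin{proof}
A point of $U_\Phi$ has dense orbit under $\Phi$ if and only if it has dense orbit under $\Phi^m$. For small enough $U'\subseteq X'$, a point of $U'_{\Phi'}$ has dense orbit if and only if its image does. Now apply Lemma~\ref{lem:adelic}(a).
\end{proof}

\begin{lemma}\label{lem:component}
Let $\pi:X\dra B$ be an extension which is regular on $U$. Let $\alpha\in U_\Phi$ with $\pi(\alpha)\in D(B)$. Then the closure of the orbit of $\alpha$ contains a subvariety $Z_0$ such that, for some $m\ge1$ and $n\ge0$, the pair $(Z_0,\Phi^m)$ is an extension of $(B,\Psi^m)$ and $\Phi^{n+mj}(\alpha)\in Z_0$ for all $j\ge0$.
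\end{lemma}

\begin{proof}
The closures of the tails of the orbit stabilize, and $\Phi$ permutes the components of the limit. Let $Z_0$ be one of them, of period $m$. It contains some $\Phi^n(\alpha)$, and so it dominates $B$.
\end{proof}

We single out three types of extension $\pi:X\dra B$, each with geometrically irreducible generic fibre. Put $E=\overline{L(B)}\subseteq\overline{L(X)}$.

\begin{itemize}
\item[(I)] For some $q=p^s\ge1$, put $\theta(f)=\sigma(f)^{1/q}$. There is an algebraic group $H$ acting on a variety $V$, all defined over the fixed field $E^\theta$. Moreover $E\cdot L(X)=E(x)$ for a generic point $x$ of $V_E$, and $\theta(x)=ax$ for some $a\in H(E)$.
\item[(II)] The extension is affine, with $P$ trivial and $G=W$ modular.
\item[(III)] The relative dimension is $1$, and the map induced by $\Phi$ between geometric generic fibres has separable degree at least $2$.
\end{itemize}

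\begin{proposition}\label{prop:split}
After passing to an iterate, every tower is a composition of finite extensions and extensions of types {\rm(I)}, {\rm(II)} and {\rm(III)}.
\end{proposition}

\begin{proof}
Consider first an extension of relative dimension $1$. After splitting off a finite extension, $L(B)$ is algebraically closed in $L(X)$. Write $E\cdot L(X)=E(V)$ for a smooth projective curve $V$. If we are not in case (III), then $\sigma(E(V))=E(V)^q$ for some power $q$ of $p$. Hence $\theta$ is an automorphism of $E(V)$, and $V\cong V^\theta$. The coarse moduli point of $V$ is thus fixed by $\theta$. So $V$ can be defined over a finite extension of $E^\theta$, which is fixed by a power of $\theta$. The corresponding iterate is of type (I), with $H=\Aut(V)$.

Consider next an affine extension. Trivializing $Y$ over $E$ gives a generic point $x$ of $(G/P)_E$ with $\sigma(x)=a\varphi(x)$ and $a\in G(E)$. If $G$ is pure, the extension is therefore of type (I). For positive slope, $P$ is defined over the same finite field as $G$, and we take $H=G$. For slope $0$, we take $H=G\rtimes\mathcal T$, where $\mathcal T$ is the closure of the powers of $\varphi$.

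In general, take $\chi$ as in Proposition~\ref{prop:pure}. Let $N$ be the identity component of $\ker\chi$, let $P_s$ be the image of $P$ in $Q_s$, and let $Y_s$ be the induced $Q_s$-bundle. By Proposition~\ref{prop:pure}(c), $Y/NP$ is a finite extension of the fibre product over $B$ of the $Y_s/P_s$. This fibre product is a composition of extensions of type (I). In particular, we are done if $G$ is diagonal, since then $N$ is trivial.

The group $N$ is central. After iterating, filter it by connected stable subgroups $N_i$ with simple quotients $N_i/N_{i+1}$. Then $Y/N_{i+1}P\to Y/N_iP$ is a principal bundle under $N_iP/N_{i+1}P$, which is trivial or simple. A simple group is either diagonal, which is the case just treated, or modular, which is type (II).
\end{proof}

Conditions (B) and (C) pass from a system to any extension of it. So Lemma~\ref{lem:finite} and Proposition~\ref{prop:split} reduce Theorem~\ref{thm:relative} to the next three propositions.

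\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:relative}}\label{sec:proof}

In Propositions~\ref{prop:I}, \ref{prop:II} and~\ref{prop:III}, we assume that $D(B)$ is adelically dense.

\subsection{Twists of Frobenius}

\begin{proposition}\label{prop:I}
If $\pi$ is of type {\rm(I)} and $X$ satisfies neither {\rm(B)} nor {\rm(C)}, then $D(X)$ is adelically dense.
\end{proposition}

\begin{proof}
If $s>0$, choose a transcendence basis $f$ of $\cE_s(B)$ in $L(B)$, and extend it by $c=(c_1,\dots,c_e)$ in $L(X)$ to one of $\cE_s(X)$. After iterating, we can take all these functions to be fixed by $\theta$. There are at most $d$ of them, since (C) fails, and $c$ is algebraically independent over $E$ by (E2). If $s=0$, let $f$ and $c$ be empty. In both cases, every $\theta$-fixed element of $\overline{L(X)}$ is algebraic over $E(c)$. For $s=0$ this is because (B) fails.

\emph{Step 1: a group preserving all invariant sets.} Call a closed subset $Z$ of $H_E$ or $V_E$ \emph{invariant} if $aZ=Z^\theta$, and \emph{periodic} if it is invariant for some iterate. Components of periodic sets are periodic. Let $T\subseteq H_E$ be a periodic subvariety of least dimension, and iterate to make it invariant. Let $y$ be its generic point, and extend $\theta$ to $E(y)$ by $\theta(y)=ay$.

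Every $\theta$-fixed function on $T$ is constant. Otherwise, its level set over a general element of $\Fpbar$ would give a smaller periodic subvariety. If $Z$ is invariant, then $y^{-1}Z$ is fixed by $\theta$, so it is defined over $E$ by Lemma~\ref{lem:echelon}. Thus $y_0^{-1}Z$ does not depend on $y_0\in T(E)$. Taking $Z=T$ shows that $H_0=TT^{-1}$ is a group and that $T=H_0y_0$. It also follows that every invariant set is $H_0$-stable.

The closure of $T^{-1}x$ is fixed by $\theta$. Hence the closure of $H_0x=y_0T^{-1}x$ is defined over $\overline{E(c)}$, and so contains the locus of $x$ over that field. By constructibility, there is a dense open $V^\circ\subseteq V_E$, on which $c$ is regular, such that
\begin{equation}\label{eq:orbit}
\dim\{z'\in H_0z\cap V^\circ: c(z')=c(z)\}\ge\dim V-e\qquad\text{for all }z\in V^\circ.
\end{equation}

\emph{Step 2: a criterion for density.} Choose a dense open $U\subseteq X$ on which $\Phi,\pi,f,c$ are regular. We require that $(\pi,c)$ is flat, that the fibres of $\pi$ are irreducible, and that $x$ identifies the reduced geometric generic fibre $U_E$ with an open subset of $V^\circ$. Let $\alpha\in U_\Phi$ with $\beta=\pi(\alpha)\in D(B)$. We claim that $\alpha\in D(X)$ if $(f(\beta),c(\alpha))$ is algebraically independent over $\Fp$.

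Let $Z$ be the closure of the orbit in $U$, and let $Z'$ be the closure of $Z_E$ in $V_E$. The set $Z\cap\Phi^{-1}(U)$ is dense in $Z$ and is mapped into $Z$. On geometric generic fibres, $\Phi$ is the map $z\mapsto F_q(az)$ from $V$ to $V^\sigma$. Hence $aZ'\subseteq Z'^{\,\theta}$, and equality holds by Noetherianity. So $Z'$ is $H_0$-stable.

Take $Z_0$ as in Lemma~\ref{lem:component}. The functions $(f,c)$ take algebraically independent values at $\Phi^n(\alpha)$, so their restrictions to $Z_0$ are independent over $\Fp$. By (E3) they are independent over $L$. By (E2), the restriction of $c$ is then independent over $L(B)$. Thus $c$ maps $Z'\cap V^\circ$ dominantly to $\bA^e_E$. By \eqref{eq:orbit}, $Z'=V_E$, which proves the claim.

\emph{Step 3: the choice of points.} Let $\beta\in D(B)$ have its orbit in $\pi(U)$. Then $f(\beta)$ is independent over $\Fp$, because a relation would persist along the orbit. So there are $t_1,\dots,t_e\in L$ independent over $k=\Fp(f(\beta))$. If $e\geq1$, choose a valuation $v$ which is trivial on $k$ and has $\mathbb Q$-linearly independent values $v(t_i)$. The conditions $v(c_i(\alpha))=v(t_i)$ define a nonempty $v$-open subset of $U_\beta(L)$, and they force $c(\alpha)$ to be independent over $k$.

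So the points of $U_\beta$ which satisfy the independence condition contain a local set; this is trivial for $e=0$. By Lemma~\ref{lem:adelic}(b), they form an adelically dense subset of $U$ as $\beta$ varies. Intersecting with $U_\Phi$ and applying Step 2 finishes the proof.
\end{proof}

\subsection{Bundles under modular groups}

\begin{proposition}\label{prop:II}
If $\pi$ is of type {\rm(II)}, then $D(X)$ is adelically dense.
\end{proposition}

\begin{proof}
\emph{Step 1: periodic subvarieties are multisections.} Let $Z\subsetneq X$ be a closed subvariety such that $(Z,\Phi^m)$ is an extension of $(B,\Psi^m)$. We claim that $e=\dim Z-\dim B$ is zero.

Take independent generic points $z_0,z_1,\dots$ of the fibre of $Z$ over the algebraic closure of $L(B)$ in $L(Z)$. The locus $Z_k\subseteq W^k$ of $(z_1-z_0,\dots,z_k-z_0)$ over $L$ satisfies $\varphi^m(Z_k)=Z_k$. By Proposition~\ref{prop:cosets}, its dimension is a multiple of $\dim W$. Moreover,
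\[
\dim Z_{k+1}\ge\dim Z_k+e\qquad\text{and}\qquad\dim Z_k\le\dim Z+ke.
\]
If $e>0$, it follows that $k\dim W\le\dim Z+ke$ for all $k$. Then $e=\dim W$, contrary to $Z\ne X$.

\emph{Step 2: reduction to a product.} If no such $Z$ exists, then by Lemma~\ref{lem:component} every point of $U_\Phi$ above $D(B)$ lies in $D(X)$, for small $U$. We then conclude by Lemma~\ref{lem:adelic}. Otherwise, $(z,w)\mapsto z+w$ is a finite extension $(Z\times W,\Phi^m\times\varphi^m)\dra(X,\Phi^m)$. By Lemma~\ref{lem:finite}, we may thus assume that $X=B\times W$ and $\Phi=\Psi\times\varphi$.

By the same lemma, we may assume that there is an extension $\xi:B\dra W^r$ in which $r\ge0$ is maximal among all finite extensions of iterates of $B$.

\emph{Step 3: the choice of points.} Let $\beta\in D(B)$ have its orbit in the domain of $\xi$. Fix a dominant rational map $w:W\dra\bA^{\dim W}$, and a ground field $K$ over which $W$, $\varphi$, $w$ and $\xi(\beta)$ are defined. By Proposition~\ref{prop:torsion}, $K(\Gamma)/K$ is small, with some bound $n_0$. By Lemma~\ref{lem:adelic}, it suffices to show that $(\beta,\alpha)\in D(X)$ whenever $w(\alpha)$ is symmetric over $K$ of degree at least $n_0$.

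Suppose not. Then the subvariety $Z_0$ of Lemma~\ref{lem:component} is a finite extension of $B$, by Step 1. Its image under $\xi\times\mathrm{id}$ dominates $W^r$, and it is not dense in $W^{r+1}$ by the maximality of $r$. By Proposition~\ref{prop:cosets}, the closure of this image is a coset of a connected $\varphi^m$-stable subgroup $H$. By simplicity, the projection $H\to W^r$ is an isogeny. Putting $\psi=\varphi^{n+m}-\varphi^n$, we have
\[
\bigl(\psi(\xi(\beta)),\psi(\alpha)\bigr)\in H.
\]

The preimage of $\Gamma^r$ in $H$ is dense and lies in $\Gamma^{r+1}$. So every $\gamma\in\Aut(L/K(\Gamma))$ preserves $H$, and $\psi(\gamma\alpha-\alpha)$ lies in the finite group $H\cap(0\times W)$. As $W$ is not diagonal, $\varphi^m\ne\mathrm{id}$, so $\psi$ is an isogeny by simplicity. Therefore $\gamma\alpha-\alpha\in\Gamma$.

Thus $\Aut(L/K(\Gamma))$ acts on the orbit of $\alpha$ by translations, and so acts on the orbit of $w(\alpha)$ through an abelian group. This is a contradiction, since the latter action contains an alternating group of degree at least $5$.
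\end{proof}

\subsection{Fibrations in curves}

\begin{proposition}\label{prop:III}
If $\pi$ is of type {\rm(III)}, then $D(X)$ is adelically dense.
\end{proposition}

\begin{proof}
\emph{Step 1: a model.} We may assume that $X\to B$ is projective, with normal generic fibre. Spread it out, as in Section~\ref{subsec:valued}, to a flat projective morphism $\pi:\mathcal X\to\mathcal B$ over $R$ with irreducible geometric fibres. There are dense open sets $\mathcal B^\circ\subseteq\mathcal B$ and $\mathcal X^\circ\subseteq\pi^{-1}(\mathcal B^\circ)$ with the following properties, since each holds at the generic point.
\begin{itemize}
\item[(a)] $\Phi$ is regular on $\pi^{-1}(\mathcal B^\circ)$ and maps each geometric fibre onto a fibre.
\item[(b)] Each of $\Phi|_{\mathcal X^\circ}$ and $\Psi|_{\mathcal B^\circ}$ is a finite, radicial, surjective morphism followed by an \'etale morphism.
\item[(c)] For each geometric point $z$ of $\mathcal X^\circ$, there is $z'\ne z$ in the same fibre with $\Phi(z')=\Phi(z)$.
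\end{itemize}

Take $v$ and a periodic point $z$ with orbit in $\mathcal X^\circ$ as in Section~\ref{subsec:valued}, and take $z'$ as in (c). Then $z'$ is not periodic. Replacing $\Phi$ by an iterate, we assume that $z$ is fixed. By (b) and Hensel's lemma, $\Phi$ and $\Psi$ are bijections of the residue classes of $z$ and $\pi(z)$. Also by (b), $\Phi$ induces a homeomorphism of the spectrum $S$ of the strict henselization of $\mathcal X$ at $z$.

\emph{Step 2: the choice of points.} By Lemma~\ref{lem:adelic}, it suffices to prove that $D(X)$ is adelically dense in $X_\beta$ for every $\beta\in D(B)$ which has a conjugate over $\mathrm{Frac}(R)$ reducing to $\pi(z)$. After conjugating, $\beta$ itself reduces to $\pi(z)$. Let $\beta=\beta_0,\beta_1,\beta_2,\dots$ be the unique sequence in this residue class with $\Psi(\beta_{n+1})=\beta_n$.

Choose a smooth point of the reduced curve $X_\beta$ which reduces to $z'$. Choose a finite map $w:X_\beta\to\bP^1$ having this point as its only pole. Since finite maps are $v$-closed, there is a constant $C$ such that every point with $v(w)<C$ reduces to $z'$. Let $K\supseteq R$ be a ground field over which $\beta$ and $w$ are defined.

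The separable degrees of the extensions $K(\beta_{n+1})/K(\beta_n)$ are bounded by some $\delta$. So the normal closure $K'$ of $\bigcup_nK(\beta_n)$ is small over $K$, because at each finite level its group embeds in an iterated wreath product of $\mathfrak S_\delta$. Let $n_0$ be the corresponding bound. By Lemma~\ref{lem:adelic}, the points $\alpha\in X_\beta(L)$ with the following properties are adelically dense:
\begin{itemize}
\item[(i)] some $K$-conjugate of $\alpha$ reduces to $z$;
\item[(ii)] some $K$-conjugate of $w(\alpha)$ has valuation less than $C$;
\item[(iii)] $w(\alpha)$ is symmetric over $K$ of degree at least $n_0$.
\end{itemize}

\emph{Step 3: these points have dense orbits.} After conjugating, $\alpha$ reduces to $z$, so its orbit is well-defined. By (iii), $\Aut(L/K')$ is transitive on the conjugates of $w(\alpha)$. By (ii), there is then an automorphism $\gamma$, fixing $K$ and every $\beta_n$, such that $\gamma\alpha$ reduces to $z'$.

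Let $\mathcal Z$ be the closure of the orbit of $\alpha$ in the scheme $\mathcal X$, and put $Z=\mathcal Z_L$. This is a finite union of conjugates of the closure of the orbit in $X$. Suppose that the orbit is not dense, so that $Z\ne X$. Then $Z$ contains no fibre $X_{\beta_n}$, since otherwise by (a) it would contain all fibres above the dense orbit of $\beta$. So the sets $Z_{\beta_n}$ are finite, of size at most some $M$.

The homeomorphism $\Phi$ of the Noetherian space $S$ maps the preimage of $\mathcal Z$ into itself, and hence onto itself. Each point in the residue class of $z$ defines a morphism $\operatorname{Spec}\OO_v\to S$. So the backward orbit $\alpha=\alpha_0,\alpha_1,\alpha_2,\dots$ in this residue class lies in $Z$. We have $\pi(\alpha_n)=\beta_n$, and therefore $\gamma\alpha_n\in Z_{\beta_n}$. Let $z_n$ be the reduction of $\gamma\alpha_n$, which exists because $\pi$ is projective. Then
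\[
z_0=z'\qquad\text{and}\qquad\Phi(z_{n+1})=z_n.
\]

The decomposition group of $v$ over $K$ fixes each $\beta_n$, by uniqueness. So it permutes $Z_{\beta_n}$. It surjects onto the absolute Galois group of the finite residue field $k$ of $K$, and hence every $z_n$ has degree at most $M$ over $k$. There are only finitely many such points, so $z_i=z_j$ for some $i<j$. Then $z_i$ is periodic, and so is $z'=\Phi^i(z_i)$. This contradicts Step 1.
\end{proof}

This completes the proof of Theorem~\ref{thm:relative}.

\subsection{Conclusion}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d<\infty$, apply Theorem~\ref{thm:relative} with $B$ a point. If $d$ is infinite, the tower is defined over an algebraically closed subfield of finite transcendence degree greater than $\dim X$. Condition (C) is impossible over that subfield. So (A) or (B) holds there, and therefore also over $L$.
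\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangular}]
Forgetting the blocks one at a time gives a tower. A block of form (i) has relative dimension $1$. A block of form (ii) is affine, with $G=\bG_a^n$. A block of form (iii) is affine, with $G=\bG_a^n\rtimes\mathrm{GL}_n$, $P=\mathrm{GL}_n$ and $\varphi=F_{p^r}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:additive}]
Only the form of (C) remains to be checked. If (C) holds, Proposition~\ref{prop:pure} gives, for some iterate, an equivariant homomorphism onto a pure group $Q_s$ with $s>0$ and $\dim Q_s>d$. This group is connected, commutative and killed by $p$. So it is isomorphic to some $\bG_a^{N_0}$ over a finite field, and a further iterate acts on it as a Frobenius map.
\end{proof}

\end{document}
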